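\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\sa{s_\alpha}
\def\ca{c_\alpha}
\def\ta{t_\alpha}
\def\kg{\kappa_g}
\def\ka{\kappa_\gamma}
\def\mg{\mu_{\gamma\gamma}}

\begin{document}

\begin{center}
{\Large\bf Dark matter fixes the sign of the gluon coupling\\[1mm] of a 95 GeV scalar}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The diphoton excess near 95 GeV can be explained by a singlet scalar coupled to vectorial quarks, and the same scalar can set the abundance of a singlet Dirac fermion. The gluon coupling that produces the scalar at the LHC then also scatters the dark matter off nuclei. We show analytically, at leading order, that for every dark matter mass between 95 GeV and 1 TeV the relic density and the LZ limit confine this coupling to the strip $|\kg+0.92\sin\alpha|\lesssim0.035$. Here $\kg$ is normalised to the Standard Model and $\alpha$ is the singlet-doublet mixing angle. The bound does not depend on the nature of the heavy states, and needs no parameter scan. At the observed signal strength, quarks of charge below 2.4 can explain the excess only if the gluon coupling of the scalar is opposite in sign to its fermion couplings. In particular, vanishing mixing is excluded. The benchmarks of Kundu, Maharana and Mondal for the fermion model do not survive, and their scalar dark matter candidate decays promptly when their vectorial quark is present. We construct a model inside the strip that reproduces the excess and is stable and perturbative up to 100 TeV.
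\end{abstract}

\tableofcontents

\section{Introduction}

A thermal cold dark matter (CDM) particle must annihilate efficiently enough to leave $\Omega h^2\simeq0.12$, and yet scatter so rarely that the LZ experiment \cite{lz} has not seen it. This is easily arranged if it annihilates into a lighter singlet scalar, whose coupling to the Standard Model (SM) can be made very small \cite{secluded}. That freedom is lost once the scalar is identified with a collider signal.

One candidate is the diphoton excess at 95.4 GeV, with local significances of $2.9\sigma$ at CMS \cite{cms} and $1.7\sigma$ at ATLAS \cite{atlas}. Its combined strength, relative to a SM Higgs boson of that mass, is \cite{bhw}
\be
\mg=0.24^{+0.09}_{-0.08}\,.
\label{eq:mu}
\ee
We call this scalar $\chi$, and the 125 GeV state $h$. Singlet explanations with new charged matter were given in Refs.\ \cite{foxweiner,clinetoma}. For dark matter in a two-doublet setting, we refer the reader to Ref.\ \cite{dutta}.

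Kundu, Maharana and Mondal \cite{kmm} attached $\chi$ to three CDM models: a complex singlet scalar (CS), a real singlet scalar with a Dirac fermion (RSF), and a complex singlet with the fermion (CSF). The signal comes from a 2 TeV vectorial quark of charge 2 (Subclass (a)), or from effective operators (Subclass (b)). They mapped the allowed regions numerically at fixed benchmark couplings, for CDM masses up to 1 TeV and a cutoff of 100 TeV. In the RSF model they found a window near 150 GeV, which was not constrained by direct detection.

Several of our ingredients are known. Scattering through the gluon coupling of a diphoton resonance was studied for the former 750 GeV excess \cite{backovic}. Gopalakrishna and Mukherjee \cite{gopal} included it together with Higgs mixing in a model with the RSF field content. Theirs is the closest earlier treatment of the scattering amplitude. The partial cancellation between the two scalar propagators is also familiar \cite{baek,das}, as is the notion of a blind spot \cite{cheung}. What we add is a bound on the relic density that is uniform in the mass and in the scalar self-coupling. It turns these ingredients into a statement about the whole parameter space, rather than about benchmark slices. Our results are as follows.
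\begin{enumerate}
\item In the RSF model, for $m_\chi\le m_{\rm CDM}\le1$ TeV, the gluon coupling of $\chi$ lies in one strip, Eq.\ (\ref{eq:strip}), whatever heavy states generate it.
\item If the gluon and fermion couplings of $\chi$ have the same sign, or if there is no mixing, the central value of Eq.\ (\ref{eq:mu}) requires ${\rm BR}(\chi\to\gamma\gamma)\ge27\%$. Quarks of charge below 2.4 cannot provide this.
\item The strip contains viable models, and we give one explicitly.
\item In Subclass (a) of the CS and CSF models, the scalar CDM candidate is unstable.
\end{enumerate}

Section \ref{sec:models} sets up the models and derives the scattering and annihilation rates. Section \ref{sec:results} obtains the constraints and the surviving region. We conclude in Section \ref{sec:conclude}.

\section{The Models}\label{sec:models}

We measure the real singlet $S$ from its vacuum value, and write $X=\Phi^\dag\Phi-v^2/2$ with $v=246.2$ GeV. The most general renormalisable potential, and the fermion terms, are
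\begin{align}
V&=\frac{\lambda}{4}X^2+aSX+\frac{\delta_2}{4}S^2X+\frac{m_S^2}{2}S^2+\frac{\lambda_3}{6}S^3+\frac{d_2}{16}S^4\,,\label{eq:V}\\
{\cal L}&\supset-(m+yS)\,\bar\psi\psi-\sum_i(M_i+h_iS)\,\overline Q_iQ_i\,.
\end{align}
The singlet Dirac fermion $\psi$ is the CDM. We take $y>0$; the coupling $Y$ of Ref.\ \cite{kmm} is $\sqrt2\,y$. If $\phi$ is the neutral CP-even fluctuation of $\Phi$, the mass eigenstates are
\be
\chi=\ca S+\sa\phi\,,\qquad h=\ca\phi-\sa S\,,
\ee
where $\sa$, $\ca$ and $\ta$ denote $\sin\alpha$, $\cos\alpha$ and $\tan\alpha$. We use $m_\chi=95.4$ GeV and $m_h=125.1$ GeV, so that $r\equiv m_\chi^2/m_h^2=0.582$.

Our inputs and assumptions are the following.
\begin{itemize}
\item The fermion $\psi$ is a symmetric thermal relic of the standard cosmology and makes up all the CDM. Its mass satisfies $m_\chi\le m\le1$ TeV. The new charged and coloured states are heavier than $\psi$, and do not couple directly to $\Phi$.
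\item We take $|\sa|\le0.2$, $|\delta_2|\le0.1$ and $d_2\le6.44$. The last value is the triviality bound found for the RSF model in Ref.\ \cite{kmm}, and these ranges contain the RSF benchmarks tabulated there.
\item No point on the $S$ axis lies below our vacuum. The discriminant of Eq.\ (\ref{eq:V}) at $X=0$ then gives
\be
\lambda_3^2\le\tfrac92\,d_2\,m_S^2\quad\Rightarrow\quad|\lambda_3|\lesssim520~{\rm GeV}\,.
\label{eq:l3}
\ee
The $\mathbb Z_2$-symmetric potential of Ref.\ \cite{kmm} saturates the first inequality.
\item In this mass range we represent the 90\% CL limit of LZ \cite{lz} by the linear approximation
\be
\sigma_{\rm SI}\le\sigma_{\max}=3.5\times10^{-50}~{\rm cm}^2\times(m/{\rm GeV})\,.
\label{eq:lz}
\ee
The width of the strip found below scales as $\sqrt{\sigma_{\max}}$, so it is easily updated.
\end{itemize}

\subsection{Digression: The diphoton signal}

Integrating out the heavy states gives
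\be
{\cal L}_{\rm eff}=\frac{\alpha_s}{12\pi v}\,c_g\,S\,G^a_{\mu\nu}G^{a\mu\nu}+\frac{\alpha_{\rm em}}{8\pi v}\,A_\chi\,c_\gamma\,S\,F_{\mu\nu}F^{\mu\nu}\,,
\label{eq:eff}
\ee
where $A_\chi=-5.82$ is the sum of the SM $W$ and top loops at $m_\chi$ \cite{djouadi}. We assume $|c_g|,|c_\gamma|\lesssim1$. Arbitrary $c_g$ and $c_\gamma$ describe Subclass (b), and any other heavy sector. For colour triplets of electric charges $q_i$,
\be
c_g=\sum_i\frac{vh_i}{M_i}\,,\qquad c_\gamma=-Rc_g\,,\qquad R=\frac{4q^2}{|A_\chi|}=0.687\,q^2\,,\qquad q^2\equiv\frac{\sum_iq_i^2h_i/M_i}{\sum_ih_i/M_i}\,.
\ee
If all the $h_i$ have one sign, $q^2$ is a weighted mean of the squared charges.

Relative to a SM Higgs boson of the same mass, $\chi$ couples to fermions and weak bosons with strength $\sa$. Its gluon and photon couplings are\footnote{We neglect the top form factor and the bottom loop in $\kg$, which are effects of a few per cent.}
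\be
\kg=\sa+\ca c_g\,,\qquad\ka=\sa+\ca c_\gamma\,.
\ee
The gluon fusion signal is then
\be
\mg=\kg^2\,\frac{{\rm BR}(\chi\to\gamma\gamma)}{B_\gamma}\,,\qquad
{\rm BR}(\chi\to\gamma\gamma)=\frac{B_\gamma\ka^2}{B_0\sa^2+B_g\kg^2+B_\gamma\ka^2}\,.
\label{eq:signal}
\ee
Here $B_\gamma=1.4\times10^{-3}$, $B_g=0.067$ and $B_0=0.93$ are the SM branching ratios to photons, to gluons, and to the remaining channels \cite{yr3}. As a check, the quark of Ref.\ \cite{kmm}, with $h_Q=0.68$, has $c_g=0.084$. It gives $\mg=0.68$ at $\alpha=0$, consistent with the value $0.6\pm0.2$ used in 2019 \cite{clinetoma}.

\subsection{The complex scalar models (CS and CSF)}

In Subclass (a) of these models the quark couples through $-(h_Q/\sqrt2)\,\overline Q(S_1+i\gamma_5S_2)Q$, and $S_2$ is taken to be a CDM candidate \cite{kmm}. With this coupling, $S_2\to-S_2$ is a symmetry only in combination with parity, which does not forbid a decay to two gauge bosons.

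The quark loop generates the operator $(\alpha_sc_g/8\pi v)\,S_2\,G^a_{\mu\nu}\tilde G^{a\mu\nu}$, up to a sign. Its coefficient $c_g=vh_Q/(\sqrt2M_Q)$ is the same one that appears in Eq.\ (\ref{eq:eff}). The standard pseudoscalar width \cite{djouadi} is
\be
\Gamma(S_2\to gg)=\frac{\alpha_s^2c_g^2\,m_{S_2}^3}{32\pi^3v^2}\simeq\frac{1}{4\times10^{-19}~{\rm s}}\left(\frac{c_g}{0.083}\right)^2\left(\frac{m_{S_2}}{100~{\rm GeV}}\right)^3,
\ee
normalised to $h_Q=0.95$ and $M_Q=2$ TeV. A lifetime as long as the age of the universe needs $c_g\lesssim10^{-19}$, and then the quark plays no part in the diphoton signal. The scalar CDM regions of Subclass (a) are therefore empty.\footnote{This argument does not apply if the effective operators of Subclass (b) contain $S_1$ alone.}

The CSF model is left with $\psi$ as its only CDM candidate. It reduces to the RSF model when $m_{S_2}$ is well above $2m$. We discuss the RSF model from now on.

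\subsection{The RSF model: scattering}

Let $f_\ell$ be the fraction of the nucleon mass due to the $u$, $d$ and $s$ quark masses. The trace anomaly \cite{svz} fixes the nucleon couplings to be
\be
{\cal L}_N=-\frac{m_N}{v}\left(f_N\,\phi+f_Q\,c_g\,S\right)\bar NN\,,\qquad f_Q=\tfrac2{27}(1-f_\ell)\,,\qquad f_N=f_\ell+3f_Q\,.
\ee
We take $f_\ell=0.105\pm0.025$. This gives $f_Q=0.066$ and $f_N=0.30$, in agreement with Ref.\ \cite{hoferichter}.

The coefficient of $\bar\psi\psi\,\bar NN$ from $\chi$ and $h$ exchange is
\be
\frac{ym_N}{v}\left[\frac{\ca(f_N\sa+f_Qc_g\ca)}{m_\chi^2}-\frac{\sa(f_N\ca-f_Qc_g\sa)}{m_h^2}\right]\equiv\frac{ym_Nf_Q}{v\,m_\chi^2}\,D\,.
\ee
Eliminating $c_g$ in favour of $\kg$, we find
\be
D=\ca\left[(1+r\ta^2)\,\kg+(\rho-r\ta^2)\,\sa\right],\qquad\rho\equiv\frac{f_N}{f_Q}(1-r)-1=0.92\pm0.18\,.
\label{eq:D}
\ee
With $\mu_N$ the reduced mass, the cross-section is
\be
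\sigma_{\rm SI}=\frac{\mu_N^2}{\pi}\left(\frac{ym_Nf_Q}{v\,m_\chi^2}\right)^2D^2\simeq8.3\times10^{-44}~{\rm cm}^2\times y^2D^2\,.
\label{eq:sigma}
\ee

The two coefficients in Eq.\ (\ref{eq:D}) have useful properties. First, $f_\ell\ge0$ implies $f_N\ge3f_Q$, and so $\rho\ge2-3r=0.25$. This exceeds $r\ta^2\le0.025$, whatever the precise hadronic input. Second, $r>\frac12$ implies $\ca^2(1+r\ta^2)^2\ge(1+2r\ta^2)/(1+\ta^2)\ge1$. Hence
\be
|\kg|\le|D|\quad{\rm if}\ \ \sa\kg\ge0\,,\qquad\qquad|\kg|\le|D|+\rho\,|\sa|\quad\text{in all cases}.
\label{eq:ineq}
\ee

\subsection{The RSF model: annihilation}

We need an upper bound on the rate of $\psi\bar\psi\to\chi\chi$. The usual velocity expansion does not give one, and it fails near $m=m_\chi$. We therefore start from the full tree-level amplitude at $\alpha=0$. The effects of mixing are estimated at the end of Section \ref{sec:relic}.

In the centre-of-mass frame, let $E$ be the energy of each particle, $p$ and $k$ the initial and final momenta, and $z$ the cosine of the scattering angle. Define
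\be
P=E^2+k^2\,,\qquad N=P-k^2z^2\,,\qquad\Delta=P^2-4p^2k^2z^2\,.
\ee
The $t$- and $u$-channel denominators are $-(P\mp2pkz)$. With $\ell$ half the difference of the outgoing four-momenta, the amplitude is $\bar v\,(F_1+F_2\,\gamma\!\cdot\!\ell)\,u$, where
\be
F_1=-\frac{4my^2P}{\Delta}+\frac{y\lambda_3}{4E^2-m_\chi^2}\,,\qquad F_2=\frac{4y^2pkz}{\Delta}\,.
\ee
The spin sum is $8[(F_1p+F_2mkz)^2+F_2^2k^2E^2(1-z^2)]$. The invariant rate $W\equiv4E^2\sigma v_{\rm rel}$ is then
\be
W=\frac{p^2}{8\pi}\,\frac kE\,\overline{{\cal A}_L^2+{\cal A}_T^2}\,,\qquad
{\cal A}_L=\frac{4my^2N}{\Delta}-\frac{y\lambda_3}{4E^2-m_\chi^2}\,,\qquad
{\cal A}_T=\frac{4y^2k^2E\,z\sqrt{1-z^2}}{\Delta}\,,
\ee
where the bar denotes the average over $z$. For $\lambda_3=m_\chi=0$ and small $p$, this gives the known result $\sigma v_{\rm rel}=3y^4v_{\rm rel}^2/(128\pi m^2)$ \cite{anwise}.

Let a subscript 0 denote the value at $p=0$. Then
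\be
N=N_0+(2-z^2)p^2\,,\qquad\Delta=P_0^2+4N_0p^2+4(1-z^2)p^4\,.
\ee
Since $2k_0^2\le P_0$, we have $4N_0^2\ge(2-z^2)^2P_0^2\ge(2-z^2)P_0^2$. It follows that $N/\Delta\le N_0/P_0^2$ at every energy and angle. Next, using $P\ge2Ek$,
\be
\Delta=(1-z^2)P^2+z^2(m_\chi^4+4m^2k^2)\ge4mkP|z|\sqrt{1-z^2}\ge8mk^2E|z|\sqrt{1-z^2}\,,
\ee
so that $|{\cal A}_T|\le y^2/2m$. We average over $z$, and separate the $\lambda_3$ term by the triangle inequality. With $\zeta\equiv m_\chi^2/m^2$, the result is
\be
W\le\frac{p^2}{8\pi m^2}\,\frac kE\left(Ay^2+By\right)^2,\qquad
A^2=\frac{16\,(43-36\zeta+8\zeta^2)}{15\,(2-\zeta)^4}+\frac14\,,\qquad B=\frac{|\lambda_3|\,m}{4m^2-m_\chi^2}\,.
\label{eq:W}
\ee

The thermal average at $x=m/T$ is \cite{gondolo}
\be
\langle\sigma v\rangle=\left\langle\frac{W}{4E_1E_2}\right\rangle=\frac{1}{m^4TK_2^2(x)}\int_0^\infty W\,p^2K_1(2E/T)\,dp\,,
\ee
where $E_{1,2}$ are the energies in the plasma frame. We bound it in two steps.

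First take $W=p^2=(p_1\!\cdot p_2-m^2)/2$. The average is $(1-u^2)/8$, with $u=\langle m/E_1\rangle\le1$. Equipartition gives $\langle E_1\rangle-mu=3T$, and $\langle E_1\rangle\ge m/u$. Hence $1-u^2\le3/x$.

The factor $k/E$ must then be averaged with the weight $p^4K_1(2E/T)$. An integration by parts, with $-K_1'\ge K_1$, shows that the mean of $p^2/E$ is at most $5T/2$. The mean of $k^2/E^2=1-\zeta+\zeta p^2/E^2$ is therefore at most $1-\zeta+5\zeta/2x$. The Cauchy--Schwarz inequality now gives, for all $x\ge x_0$,
\be
\langle\sigma v\rangle\le\frac{6b}{x}\,,\qquad b=\left(1-\zeta+\frac{5\zeta}{2x_0}\right)^{1/2}\frac{(Ay^2+By)^2}{128\pi m^2}\,.
\label{eq:b}
\ee

\section{Constraints on the parameter space}\label{sec:results}

All the numbers in this Section follow from the displayed formulae; no scan is involved.

\subsection{The relic density}\label{sec:relic}

The yield ${\cal Y}=n_\psi/s$ obeys \cite{gondolo}
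\be
\frac{d{\cal Y}}{dx}=-J(x)\left({\cal Y}^2-{\cal Y}_{\rm eq}^2\right),\qquad J=\sqrt{\frac{\pi}{45}}\,\frac{g_*^{1/2}M_{\rm Pl}\,m}{x^2}\,\langle\sigma v\rangle\,,
\ee
with $M_{\rm Pl}=1.22\times10^{19}$ GeV. The yield starts in equilibrium and ${\cal Y}_{\rm eq}$ is falling, so ${\cal Y}\ge{\cal Y}_{\rm eq}$. We also have $d(1/{\cal Y})/dx\le J$. Thus, for any $x_0$ in the nonrelativistic regime,
\be
\frac1{{\cal Y}_\infty}\le\frac1{{\cal Y}_{\rm eq}(x_0)}+\int_{x_0}^\infty J\,dx\,.
\label{eq:boltz}
\ee

Counting both $\psi$ and $\bar\psi$, the condition $\Omega h^2\le0.12$ means ${\cal Y}_\infty\le{\cal Y}_{\max}=2.19\times10^{-10}~{\rm GeV}/m$. We choose $x_0=23.3$. Then $T\le43$ GeV, where $g_*^{1/2}\le10$ and there are fewer than 100 entropy degrees of freedom. This gives
\be
{\cal Y}_{\rm eq}(x_0)\ge2.89\times10^{-3}\,x_0^{3/2}e^{-x_0}\simeq2.5\times10^{-11}>10\,{\cal Y}_{\max}\,.
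\ee
The integral in Eq.\ (\ref{eq:boltz}) must therefore exceed $0.9/{\cal Y}_{\max}$. By Eq.\ (\ref{eq:b}) this requires $b\ge2.3\times10^{-8}$ GeV$^{-2}$, or
\be
Ay^2+By\ge C\equiv\frac{3.04\times10^{-3}\,(m/{\rm GeV})}{(1-0.893\,\zeta)^{1/4}}\,.
\label{eq:ymin}
\ee
The positive root, $y_{\min}$, is shown in Table \ref{tab:y}.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{||c|c|c||c|c|c||c|c||}
\hline
&&&\multicolumn{3}{c||}{$|\lambda_3|=520$ GeV}&\multicolumn{2}{c||}{$\lambda_3=0$}\\
$m$ (GeV)&$A$&$C$&$B$&$y_{\min}$&$|D|_{\max}$&$y_{\min}$&$|D|_{\max}$\\
\hline
95.4&4.03&0.507&1.817&0.195&0.033&0.355&0.018\\
100&3.61&0.462&1.683&0.194&0.033&0.358&0.018\\
110&3.04&0.442&1.456&0.211&0.032&0.381&0.018\\
150&2.27&0.510&0.964&0.307&0.026&0.474&0.017\\
200&2.01&0.644&0.689&0.419&0.022&0.565&0.016\\
300&1.87&0.934&0.445&0.598&0.019&0.707&0.016\\
500&1.80&1.533&0.262&0.853&0.017&0.923&0.016\\
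1000&1.77&3.046&0.130&1.274&0.016&1.310&0.016\\
\hline
\end{tabular}
\caption{The lower bound on $y$ from Eq.\ (\ref{eq:ymin}), and the resulting upper bound on $|D|$ from Eqs.\ (\ref{eq:lz}) and (\ref{eq:sigma}).}
\label{tab:y}
\end{center}
\end{table}

The ratio $m/y_{\min}^2$ is largest, about 2.66 TeV, for $m\simeq100$ GeV and maximal $|\lambda_3|$. Over the whole range we may therefore use\footnote{To verify this between the entries of the table, put $y^2=m/(2.9~{\rm TeV})$ in Eq.\ (\ref{eq:ymin}). Both $(Ay^2+By)/m$ and $C/m$ decrease with $m$. It is enough to check that the former at the left end of an interval is smaller than the latter at its right end. This holds for the intervals with ends 95.4, 98, 100, 102, 105, 110, 120, 150 and 1000 GeV.}
\be
y^2\ge\frac{m}{2.9~{\rm TeV}}\,.
\label{eq:yuniform}
\ee

Eq.\ (\ref{eq:yuniform}) leaves some room for corrections. To violate it, the annihilation rate would have to exceed our upper bound by a factor of 1.12 at 100 GeV, 4 at 200 GeV, and about 20 at 1 TeV. The effects that we have dropped may be estimated as follows.
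\begin{itemize}
\item The Sommerfeld factor, in the Coulomb approximation \cite{cassel}, is about $1+y^2\langle v_{\rm rel}^{-1}\rangle/4$, with $\langle v_{\rm rel}^{-1}\rangle\simeq2.4$. At the coupling of Eq.\ (\ref{eq:yuniform}) it is 1.02 at 100 GeV and 1.2 at 1 TeV.
\item Mixing redistributes the final state among $\chi\chi$, $\chi h$ and $hh$. This is a relative effect of order $\sa^2\le4\%$.
\item Other final states with doublet components arise from the vertices $|a|=|\sa|\ca(m_h^2-m_\chi^2)/v<6$ GeV and $|\delta_2|v/2<13$ GeV. A cubic vertex acting alone would have to exceed 700 GeV to satisfy Eq.\ (\ref{eq:ymin}) at $y=y_{\min}$, so these channels are negligible.
\item The $gg$ channel adds about $y^2\alpha_s^2c_g^2/(288\pi^3v^2)$ to $b$, which is below one per cent of the required value.
\end{itemize}

\subsection{The allowed strip}

The relic density forces $y^2$ to grow linearly with $m$, and the LZ limit weakens at the same rate. The mass thus drops out when Eqs.\ (\ref{eq:lz}), (\ref{eq:sigma}) and (\ref{eq:yuniform}) are combined:
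\be
\boxed{\;|D|\le\epsilon=0.035\,,\qquad D=\kg+0.92\,\sa+{\cal O}(\alpha^2\kg,\alpha^3)\,,\qquad m_\chi\le m\le1~{\rm TeV}.\;}
\label{eq:strip}
\ee
This is our main result. For $m\ge300$ GeV one may use $\epsilon\simeq0.02$, a value that allows for the Sommerfeld estimate above.\footnote{If $\psi$ forms only a fraction $\xi$ of the CDM, then $C\to C/\sqrt\xi$ and $\sigma_{\max}\to\sigma_{\max}/\xi$. The bound holds with $\epsilon\to\xi^{-1/4}\epsilon$.}

Suppose now that $\sa\kg\ge0$, which includes the case of no mixing. Eqs.\ (\ref{eq:ineq}) and (\ref{eq:signal}) give a floor on the scattering rate,
\be
\frac{\sigma_{\rm SI}}{\sigma_{\max}}\ge\frac{\kg^2}{\epsilon^2}=\frac{\eta}{{\rm BR}(\chi\to\gamma\gamma)}\,,\qquad\eta\equiv\frac{\mg B_\gamma}{\epsilon^2}\,.
\label{eq:floor}
\ee
At $\mg=0.24$ we have $\eta=0.27$ for all masses, and $\eta\simeq0.84$ above 300 GeV. The diphoton branching ratio must be at least this large.

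For vectorial quarks, $\ka=(1+R)\sa-R\kg$. If $R\ge0$ and $\sa\kg\ge0$, the two terms have opposite signs, so
\be
\ka^2\le\max\left\{(1+R)^2\sa^2,\,R^2\kg^2\right\}\le\max\left\{\frac{(1+R)^2}{B_0},\,\frac{R^2}{B_g}\right\}\left(B_0\sa^2+B_g\kg^2\right).
\ee
For $R<0.37$ this limits the branching ratio to $0.3\%$. For larger $R$ the second entry dominates, and
\be
{\rm BR}(\chi\to\gamma\gamma)\le\frac{R^2}{47.9+R^2}\,.
\ee
Comparison with Eq.\ (\ref{eq:floor}) at $\mg=0.24$ shows that
\be
\boxed{\;0\le q^2<(2.4)^2\quad\Rightarrow\quad\kg\sin\alpha<0\,.\;}
\label{eq:sign}
\ee
This holds for any number of quarks, and for any masses and Yukawa couplings with $q^2$ in this range. The limiting charge is 2.1 at $\mg=0.16$. For $m\ge300$ GeV and $\mg=0.24$ it is about 4.8.

Let us apply this to the model of Ref.\ \cite{kmm}.
\begin{itemize}
\item For $q=2$ and $\sa\kg\ge0$, the branching ratio is at most $13.6\%$. The cross-section then exceeds the limit by a factor of at least 2 for every mass, and about 6 above 300 GeV. The exclusion holds for any $\mg>0.12$.
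\item The window near 150 GeV has $c_g=0.084$, $|\alpha|=0.05$ and $y^2\ge0.245$. For $\alpha=+0.05$ we get $D=0.18$, and $\sigma_{\rm SI}$ is more than 100 times the limit. For $\alpha=-0.05$ the point lies inside the strip, but $\mg=0.035$. Neither sign explains the excess.
\item The Subclass (b) benchmarks correspond to $|c_g|\simeq0.27$ and $0.43$. At $|\alpha|=0.05$ they have $|D|\ge0.17$, and are excluded for either sign.
\item The charge-2 quark can survive with the wrong sign and a different $h_Q$. Solving $\mg=0.24$ on the two edges of the strip gives $0.025\lesssim|\sa|\lesssim0.14$. For $\epsilon=0.02$ the range is $0.056\lesssim|\sa|\lesssim0.12$.
\end{itemize}

\subsection{An arbitrary heavy sector}

If $c_g$ and $c_\gamma$ are unrelated, the strip still bounds the diphoton width from below. Put $w=\epsilon/|\kg|$, $Z=\ka^2/\mg$ and $\beta=B_0/\rho^2=1.10$. By Eq.\ (\ref{eq:ineq}), $|\sa|\ge|\kg|\max(1-w,0)/\rho$. Eq.\ (\ref{eq:signal}) then gives
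\be
Z\ge B_g+\beta\max(1-w,0)^2+\eta Zw^2\ge B_g+\frac{\beta\eta Z}{\beta+\eta Z}\,,
\ee
where the last step minimises over $w$. Thus $Z$ is at least the positive root of
\be
\eta Z^2+(\beta-\beta\eta-\eta B_g)\,Z-\beta B_g=0\,.
\ee
To leading order in $\alpha$, this is the best bound that the strip implies, since it is attained at $w=\beta/(\beta+\eta Z)$.

Without the CDM constraint, $\mg=0.24$ needs only $|\ka|\gtrsim0.13$. With it, the minimum is 0.15, 0.24 and 0.46 for $\epsilon=0.035$, 0.02 and 0.01 respectively. It tends to 0.53 as $\epsilon\to0$. Further null results in direct detection can therefore raise the minimum diphoton width by a factor of up to 17.

\subsection{A model inside the strip}

On the central line $D=0$, the scattering amplitude vanishes for every $m$ and $y$. There
\be
\ca c_g=-\frac{(1+\rho)\,\sa}{1+r\ta^2}\,,\qquad\kg=\sa+\ca c_g\,,\qquad\ka=\sa-R\,\ca c_g\,.
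\ee
The quark loop reverses the gluon coupling, and it adds constructively to the $W$ loop in the photon coupling. For a given $q^2$, the signal strength fixes $\alpha$.

The other rates follow. The LEP signal is $\mu_{b\bar b}=\sa^4/(B_0\sa^2+B_g\kg^2+B_\gamma\ka^2)$. The couplings of $h$ are $\kg^h=\ca-\sa c_g$ and $\ka^h=\ca-0.90\,\sa c_\gamma$, where 0.90 is the ratio of the SM diphoton amplitudes at $m_\chi$ and $m_h$. Table \ref{tab:blind} lists some examples.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{||c|c||c|c|c|c|c||}
\hline
Quark charges&$q^2$&$\sa$&$c_g$&$\mu_{b\bar b}$&$\kg^h$&$\ka^h$\\
\hline
$2$&$4$&0.088&$-0.169$&0.007&1.011&0.96\\
$(8/3,\,5/3,\,2/3)$&$31/9$&0.099&$-0.190$&0.010&1.014&0.96\\
$5/3$&$25/9$&0.118&$-0.226$&0.014&1.020&0.95\\
$(5/3,\,2/3)$&$29/18$&0.179&$-0.343$&0.032&1.045&0.92\\
\hline
\end{tabular}
\caption{Solutions of $D=0$ and $\mg=0.24$, for $\rho=0.92$.}
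\label{tab:blind}
\end{center}
\end{table}

The Run 2 errors on $\kg^h$ and $\ka^h$ are 6--8\% per experiment \cite{higgs}, so these shifts are at or below the present sensitivity. None of the entries reproduces the central value of the LEP hint, $\mu_{b\bar b}=0.117\pm0.057$ \cite{clinetoma}.

Let us show that the second row passes the triviality and stability tests of Ref.\ \cite{kmm}. It is realised by one $SU(2)_L$ triplet of quarks with hypercharge $5/3$, which can decay through a dimension-5 operator \cite{criado}. We keep $M_Q=2$ TeV, so that $|h_Q|=0.51$. We also set $\delta_2=\lambda_3=0$, and generate the mixing with $a$.

The potential (\ref{eq:V}) is then $d_2S^4/16$ plus a quadratic form in $(X,S)$. This form is positive because both scalar masses are. Our vacuum is therefore the global minimum at tree level whenever $d_2>0$.

Above $M_Q$, with $t$ the logarithm of the scale and $g_1$ the hypercharge coupling, the one-loop $\beta$-functions are \cite{mv}
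\begin{align}
16\pi^2\beta_y&=y\left(5y^2+18h_Q^2\right),\nonumber\\
16\pi^2\beta_{h_Q}&=h_Q\left(21h_Q^2+2y^2-8g_3^2-12g_2^2-\tfrac{50}3g_1^2\right),\\
16\pi^2\beta_{d_2}&=\tfrac92d_2^2+8d_2\left(9h_Q^2+y^2\right)-32\left(9h_Q^4+y^4\right).\nonumber
\end{align}
Below $M_Q$ one drops $h_Q$. The coupling $\delta_2$ stays zero. The gauge couplings run above $M_Q$ with coefficients $(b_1,b_2,b_3)=(241/6,\,29/6,\,-5)$. Up to $\Lambda=100$ TeV they satisfy $g_3^2>0.8$, $g_2^2>0.39$ and $0.13<g_1^2<0.19$, so the gauge terms in $\beta_{h_Q}$ add up to more than 13.

Take any $y^2\le1$ at the scale $m$. Then $1/y^2\ge0.80$ at $M_Q$. As long as $h_Q^2\le0.27$,
\be
16\pi^2\,\frac{d}{dt}\frac1{y^2}\ge-10-\frac{9.72}{y^2}\quad\Rightarrow\quad\frac1{y^2}+1.03\ge1.83\,e^{-0.241}\,,
\ee
so $y^2<2.5$ up to $\Lambda$. In turn $21h_Q^2+2y^2<11$, so $|h_Q|$ decreases and the condition $h_Q^2\le0.27$ is never violated.

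For the quartic coupling, put $d_2=2y^2$ at $\Lambda$ and evolve downwards. On the line $d_2=2y^2$,
\be
16\pi^2\,\frac{d}{dt}\frac{d_2}{y^2}=-18y^2+72h_Q^2-288\,\frac{h_Q^4}{y^2}\le-\frac{27}2\,y^2<0\,.
\ee
At $d_2=5$ we have $16\pi^2\beta_{d_2}\ge112.5+40y^2-32y^4>0$. The downward flow can cross neither boundary, so $2y^2\le d_2\le5$ at every scale between $m$ and $\Lambda$. The Higgs quartic feels the new fields only through larger gauge couplings. As in the SM \cite{buttazzo}, it is still positive at 100 TeV.

The coupling $y$ remains free to set the relic density. The usual freeze-out estimate, $b\simeq3\times10^{-8}$ GeV$^{-2}$, gives $y^2\simeq m/(0.5~{\rm TeV})$. The model therefore works from $m_\chi$ up to roughly half a TeV. At this coupling, the LZ limit allows $h_Q$ to move by about $\pm8\%$ from the central line. Annihilation is $p$-wave, so indirect signals are strongly suppressed.

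\section{Conclusion}\label{sec:conclude}

We have examined what the 95 GeV diphoton excess implies for singlet dark matter, once the gluon coupling behind the signal is included in nucleon scattering. An upper bound on the annihilation rate, valid at all energies, has replaced the benchmark scans. The main findings are these.
\begin{enumerate}
\item For Dirac fermion CDM between 95 GeV and 1 TeV, the gluon coupling obeys $|\kg+0.92\sin\alpha|\lesssim0.035$ for any heavy sector. The half-width shrinks to about 0.02 above 300 GeV.
\item At the observed signal strength, vectorial quarks of charge below 2.4 need nonzero mixing and a wrong-sign gluon coupling.
\item The RSF benchmarks of Ref.\ \cite{kmm} are excluded or fail to give the signal. The scalar CDM candidate of Subclass (a) decays promptly.
\item A triplet of quarks with hypercharge $5/3$ realises the cancellation, and the model is valid up to 100 TeV. It predicts a decrease of about 4\% in the photon coupling of the 125 GeV boson.
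\end{enumerate}

These bounds have limits that should be kept in mind. They are leading-order results, and we have estimated the corrections rather than computed them. The margin is smallest for $m\simeq100$ GeV with $|\lambda_3|$ at its stability limit, where scalar loops may reach tens of per cent. The position of the strip carries the hadronic error on $\rho$, although the sign of $\rho$ does not, and the cancellation is not protected by a symmetry. We have not treated $m<m_\chi$, which includes the two resonance regions, nor a pseudoscalar coupling of $\psi$ or a light $S_2$. Nor have we recast the LHC searches for the 2 TeV quarks.

\end{document}
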